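\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The dichotomy at a cubic CR singularity]{An elementary proof of the dichotomy for certain cubic CR singularities in $\mathbb{C}^2$}
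\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polynomial convexity, CR singularity, polynomial hull, analytic disc}
\subjclass[2020]{Primary: 32E20; Secondary: 30E10, 30E25}

\begin{abstract}
We give a short, self-contained proof of Gorai's theorem on the surfaces
\[
M_t:\quad w=z^2\ba z+tz\ba z^2+\frac{t^2}{3}\ba z^3+o(|z|^3),\qquad t>0.
\]
Local polynomial convexity at the origin follows from one polynomial inequality and Runge's theorem. The argument covers every $t>1$, as Gorai conjectured. For $t<1$ we construct analytic discs by the contraction principle. They fill a neighbourhood of the origin if $t<\sqrt3/2$, and their boundaries pass through the origin if $\sqrt3/2\le t<1$. Neither the theory of unions of totally-real planes nor Wiegerinck's existence theorems for discs are used.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

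For a compact set $K\subset\C^2$, let $\widehat K$ be the set of points at which $|P|\le\max_K|P|$ for all holomorphic polynomials $P$. This is the \emph{polynomial hull} of $K$, and $K$ is \emph{polynomially convex} when $\widehat K=K$. A set $M$ containing the origin is \emph{locally polynomially convex} there if $M\cap\ba{B(0;\delta)}$ is compact and polynomially convex for some $\delta>0$. These notions matter because of the Oka--Weil theorem, by which polynomials approximate all functions holomorphic near a polynomially convex set. The usual obstruction is an \emph{analytic disc attached to $K$}: a continuous map $\ba\D\to\C^2$, holomorphic in the unit disc $\D$, that sends $\partial\D$ into $K$. By the maximum principle its image lies in $\widehat K$.

A smooth real surface in $\C^2$ is locally polynomially convex wherever its tangent plane is not a complex line \cite{Wermer}. The remaining points are the CR singularities. For quadratic ones there is a dichotomy: Bishop \cite{Bishop} found attached discs near an elliptic point, and Forstneri\v{c} and Stout \cite{FS} proved local polynomial convexity at a hyperbolic point. The borderline case was studied by J\"oricke \cite{Joricke}. At singularities of higher order, Wiegerinck \cite{Wieg} gave criteria for the existence of discs, and Bharali \cite{Bharali} gave criteria for convexity.

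Following an example of Thomas \cite{Thomas}, Gorai \cite{Gorai} singled out the cubic family
\begin{equation}\label{eq-Mt}
M_t=\Big\{(z,w): w=z^2\ba z+tz\ba z^2+\frac{t^2}{3}\ba z^3+F(z)\Big\},\qquad t>0,
\end{equation}
where $z$ is near $0$ and $F(z)=o(|z|^3)$. We write $S_t$ for the surface with $F=0$.

\begin{result}[Gorai]\label{res-Gorai}
The surface $M_t$ is locally polynomially convex at the origin if $t\ge\sqrt{3/2}$, and $S_t$ is so if $t\ge\sqrt{(15-\sqrt{33})/8}$ or $t=1$. For $t<1$, $M_t$ is not locally polynomially convex at the origin. Its local hull contains a ball about the origin if $t<\sqrt3/2$, and a one-parameter family of attached discs through the origin if $\sqrt3/2\le t<1$.
\end{result}

In \cite{Gorai} the surface is pulled back by a proper map to three totally-real surfaces. Their tangent planes are put in Weinstock's normal form, and Kallin's lemma is applied on several ranges of $t$. Gorai, Karak and Mondal \cite{GKM} recently treated $w=(z+t\ba z)^k+o(|z|^k)$. They apply Kallin's lemma to a polynomial that sends the $k$ sheets into distinct sectors, and obtain convexity for $t>1/\sin(\pi/k)$. For $k=3$ this is $t>2/\sqrt3$, which improves Result~\ref{res-Gorai} for $M_t$ but does not reach its range for $S_t$. Both papers take their discs from \cite{Wieg}, and both conjecture convexity for all $t>1$.

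We prove all of Result~\ref{res-Gorai} from textbook facts. Throughout, we assume only that
\begin{equation}\label{eq-F}
F\ \text{is of class } \mathcal C^1,\qquad F(0)=0,\qquad dF(z)=o(|z|^2).
\end{equation}
By Taylor's theorem, this holds for every $F=o(|z|^3)$ of class $\mathcal C^3$.

\begin{theorem}\label{thm-convex}
For every $t>1$, the surface $M_t$ is locally polynomially convex at the origin. The same is true of $S_1$.
\end{theorem}

\begin{theorem}\label{thm-hull}
Let $0<t<1$. Then $M_t$ is not locally polynomially convex at the origin. More precisely, let $\delta>0$ and $K=M_t\cap\ba{B(0;\delta)}$.
\begin{itemize}
\item[(i)] If $t<\sqrt3/2$, then $\widehat K$ contains an open ball centred at the origin.
\item[(ii)] If $t\ge\sqrt3/2$, there is a continuous one-parameter family of distinct nonconstant analytic discs attached to $K$ whose boundaries pass through the origin.
\end{itemize}
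\end{theorem}

The three planes associated with $S_t$ in \cite{Gorai} are, after a linear change of coordinates, those that make up
\[
\Pi_t=\{(z,u)\in\C^2: u^3=(z+t\ba z)^3\}.
\]
The results about them now come as a consequence.

\begin{corollary}\label{cor-planes}
The set $\Pi_t$ is locally polynomially convex at the origin if and only if $t\ge1$. For $t<1$, statements \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm-hull} hold with $\Pi_t$ in place of $M_t$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm-convex} settles the conjecture of \cite{Gorai}. Regarding Theorem~\ref{thm-hull}(ii), the argument for $F\neq0$ in the preprint version of \cite{Gorai} gives discs through the origin as one of two alternatives. Here they are constructed directly. We neither use nor reprove the auxiliary theorems of \cite{Gorai} on general triples of planes and surfaces.
\end{remark}

Some comments on the proofs, and on the origin of the ideas, are in order.
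\begin{itemize}
\item For Theorem~\ref{thm-convex} we write the surface as $w=\zeta(z)^3$ and recover $\zeta$ from polynomials in $z$ and $w$. Wermer's product $(z-a)(\zeta(z)-\zeta(a))$ from \cite{Wermer} then finishes the proof. Taking roots inside a uniform algebra is a familiar device in approximation on discs (see \cite{Minsker, dP}). The use of sectors comes from \cite{Bharali, GKM}, and for $t>2/\sqrt3$ our proof is a variant of that in \cite{GKM}. The new point is the quartic in Lemma~\ref{lem-sector}, which works down to $t=1$.

\item For Theorem~\ref{thm-hull}(i) we write down one disc attached to $S_t$, using the Riemann map of the curve that appears in \cite{Wieg}. We perturb it by means of an explicit holomorphic frame, in the manner of Forstneri\v{c} \cite{Forst} and Globevnik \cite{Glob}.

\item For Theorem~\ref{thm-hull}(ii) the quadratic form in Lemma~\ref{lem-form} turns the linearized problem into a contraction of the kind used by Bishop \cite{Bishop}. Obtaining a norm estimate from a holomorphic polynomial and the mean value property goes back to M.~Riesz's work on conjugate functions.
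\end{itemize}

Section~\ref{S:prelim} fixes coordinates and records two standard facts. Section~\ref{S:ineq} contains the two inequalities, and Section~\ref{S:linear} solves the linear problem needed for Theorem~\ref{thm-hull}(ii). Theorem~\ref{thm-convex} is proved in Section~\ref{S:convex}, which does not depend on Section~\ref{S:linear}. The other results are proved in Section~\ref{S:hull}, and Section~\ref{S:questions} lists some questions.

\section{Preliminaries}\label{S:prelim}

Put $\ell(z)=z+t\ba z$. The polynomial automorphism $(z,w)\mapsto(z,z^3+3tw)$ takes $M_t$ to the graph of
\[
f=\ell^3+3tF.
\]
Our statements are invariant under this automorphism, so from now on $M_t$ denotes this graph. If $t\ne1$, then $|\ell(z)|\ge|1-t||z|$. Near $0$ we may therefore define $\zeta=\ell\,(1+3tF/\ell^3)^{1/3}$, with $\zeta(0)=0$. By \eqref{eq-F}, $F/\ell^3=o(1)$ and $d(F/\ell^3)=o(1/|z|)$. Hence
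\begin{equation}\label{eq-root}
f=\zeta^3,\qquad \zeta=\ell+\kappa,\qquad \kappa\in\mathcal C^1,\qquad \kappa(0)=0,\quad d\kappa(0)=0.
\end{equation}
The letters $c$ and $C$ denote positive constants, which may depend on $t$.

The following is a consequence of the Hahn--Banach and Riesz theorems; see \cite[Chapter~1]{Stout}.

\begin{result}\label{res-measure}
If $x\in\widehat K$, there is a probability measure $\mu$ on $K$ such that $P(x)=\int P\,d\mu$ for every polynomial $P$.
\end{result}

We use the contraction principle in the following well-known form.

\begin{lemma}\label{lem-fixed}
Let $\mathcal B$ be a closed ball in a Hilbert space, and let $\|\cdot\|_0$ be a continuous norm on that space. A map $\mathcal B\to\mathcal B$ that is a strict contraction for $\|\cdot\|_0$ has a unique fixed point.
\end{lemma}

\begin{proof}
A $\|\cdot\|_0$-Cauchy sequence in $\mathcal B$ has a subsequence converging weakly to a point of $\mathcal B$. Since $\|\cdot\|_0$ is weakly lower semicontinuous, the sequence converges to this point in $\|\cdot\|_0$. Thus $\mathcal B$ is complete for $\|\cdot\|_0$.
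\end{proof}

\section{Two inequalities}\label{S:ineq}

The first inequality is responsible for convexity when $t>1$.

\begin{lemma}\label{lem-sector}
Let
\[
R(z,w)=\begin{cases} z, & t>9/7,\\ w-32(t-1)^3z^3, & 1<t\le 9/7,\end{cases}
\]
and put $G_0(z)=\ell(z)R(z,\ell(z)^3)$. Then $|\im G_0|<\sqrt3\,\re G_0$ for all $z\ne0$.
\end{lemma}

\begin{proof}
If $t>9/7$, then $G_0=t|z|^2+z^2$. So $|\arg G_0|\le\arcsin(1/t)<\pi/3$, because $9/7>2/\sqrt3$.

If $1<t\le9/7$, then $\eps=(t-1)/(t+1)$ lies in $(0,1/8]$. Write $z=\frac{\sqrt3\,x}{t+1}+\frac{iy}{t-1}$ with $x,y$ real. Then
\[
G_0=(\sqrt3x-iy)^4-32(\sqrt3x-iy)(\sqrt3\eps x+iy)^3,
\]
so that
\begin{align*}
\re G_0&=9(1-32\eps^3)x^4-18(1-16\eps+16\eps^2)x^2y^2+33y^4,\\
\im G_0/\sqrt3&=-12(1+24\eps^2-8\eps^3)x^3y+12(3-8\eps)xy^3.
\end{align*}
Replacing $y$ by $-y$ conjugates $G_0$. It is therefore enough to show that $H=\frac13(\re G_0-\im G_0/\sqrt3)$ is positive for $(x,y)\ne0$. In terms of $m=x(x-y)$, $n=y(x-y)$ and $k=xy$,
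\begin{align*}
H={}&(3-96\eps^3)m^2+10mn+11n^2\\
&+128(\eps-\eps^3)k^2-32\eps kn+(96\eps^2-224\eps^3)km.
\end{align*}
The last coefficient lies between $0$ and $96\eps^2$. Also
\[
32\eps|kn|\le64\eps k^2+4\eps n^2,\qquad 96\eps^2|km|\le48\eps k^2+48\eps^3m^2.
\]
Since $\eps\le1/8$, it follows that
\begin{align*}
H&\ge(3-144\eps^3)m^2+10mn+(11-4\eps)n^2+16\eps(1-8\eps^2)k^2\\
&\ge\tfrac52(m+2n)^2+\tfrac15m^2+\tfrac12n^2+14\eps k^2.
\end{align*}
Finally, $x^2=m+k$ and $y^2=k-n$, so $m,n,k$ vanish together only when $x=y=0$.
\end{proof}

The second inequality produces the discs through the origin. Let $I=[-\pi/2,\pi/2]$, and for $\phi\in I$ put
\[
Q_\phi(z,u)=e^{-i\phi/3}u^2-t^2e^{i\phi/3}zu-\tfrac12e^{-i\phi}z^2.
\]

\begin{lemma}\label{lem-form}
If $\sqrt3/2\le t<1$, then for all $\phi\in I$ and $z,h\in\C$,
\[
\re Q_\phi(z,\ell(z)+h)\ge c|z|^2-C|h|^2.
\]
\end{lemma}

\begin{proof}
The terms containing $h$ are $O(|z||h|+|h|^2)$, so we may assume $h=0$. Expanding gives
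\[
\re Q_\phi(z,\ell(z))=(2t-t^3)\cos(\phi/3)\,|z|^2+\re\big[(e^{-i\phi/3}-\tfrac12e^{-i\phi})z^2\big].
\]
Since $\cos^2(\phi/3)\ge3/4$ on $I$,
\[
|e^{-i\phi/3}-\tfrac12e^{-i\phi}|^2=\tfrac94-2\cos^2(\phi/3)\le\cos^2(\phi/3).
\]
The lemma follows because $2t-t^3-1=(1-t)(t^2+t-1)>0$.
\end{proof}

\section{A linear boundary value problem}\label{S:linear}

In this section $\sqrt3/2\le t<1$. We parametrize the unit circle by $\xi=e^{2i\phi}$, $\phi\in I$. Both ends of $I$ correspond to $\xi=-1$, and $1+\xi=2e^{i\phi}\cos\phi$. A prime denotes $d/d\phi$, and $\av{g}$ is the mean of $g$ over $I$. We write $H^1$ and $H^2$ for the Hardy spaces and $A(\D)$ for the disc algebra. For $g$ in any of these, $\av g$ is the value of $g$ at the centre.

We shall look for discs of the form $(z,\xi v^3)$ with $z,v\in A(\D)$. Such a disc is attached to $M_t$ if $e^{2i\phi/3}v=\ell(z)+\kappa(z)$ on $I$. We first treat this equation with $\kappa(z)$ replaced by a given function $h$. The following lemma solves it for the derivatives, in a weighted $L^2$ space.

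\begin{lemma}\label{lem-L2}
For some $\sigma\in(0,1/2)$, the real-linear map
\[
L_\sigma(p,q)=\Big(e^{i(2/3-\sigma)\phi}q-\ell\big(e^{i(2-\sigma)\phi}p\big),\ \re\av q\Big)
\]
is an isomorphism of $H^2\times H^2$ onto $L^2(I)\times\R$.
\end{lemma}

\begin{proof}
The operator $L_\sigma$ is norm-continuous in $\sigma$, so it suffices to invert $L_{1/2}$. Put $z=e^{3i\phi/2}p$ and $u=e^{i\phi/6}q$. We must solve $u-\ell(z)=h$, $\re\av q=s$. Completing the square gives
\[
Q_\phi(z,u)=q^2-t^2\xi pq-\tfrac12\xi p^2=a^2-b^2,
\]
where
\[
a=q-\tfrac12t^2\xi p,\qquad b=\tfrac12e^{i\phi}(2+t^4\xi)^{1/2}p.
\]
The map $(p,q)\mapsto(a,b)$ is an isomorphism of $H^2\times H^2$ onto $H^2\times e^{i\phi}H^2$, and $\av a=\av q$. Put $X=(\re a,\im b)$ and $Y=(\im a,\re b)$, so that $\re Q_\phi=|X|^2-|Y|^2$.

For fixed $\phi$, the pair $(X,Y)$ is a system of real-linear coordinates on the $(z,u)$-space, and it depends continuously on $\phi$. By Lemma~\ref{lem-form}, $|Y|<|X|$ at the nonzero points of the plane $u=\ell(z)$. This plane is therefore a graph $Y=K_\phi X$ with $\max_I\|K_\phi\|<1$. Consequently
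\[
Y-K_\phi X=J_\phi\big(u-\ell(z)\big),
\]
with $J_\phi:\C\to\R^2$ real-linear, invertible and continuous in $\phi$.

Now let $Y=(Y_1,Y_2)\in L^2(I,\R^2)$ be arbitrary. There is exactly one $a\in H^2$ with $\im a=Y_1$ and $\re\av a=s$, and it satisfies $\|\re a-s\|_{L^2}\le\|Y_1\|_{L^2}$. The functions $e^{i(2n+1)\phi}$, $n\in\mathbb Z$, form an orthogonal basis of $L^2(I)$, so $e^{i\phi}H^2$ and its conjugate are orthogonal complements. Hence there is exactly one $b\in e^{i\phi}H^2$ with $\re b=Y_2$, and it satisfies $\|\im b\|_{L^2}=\|Y_2\|_{L^2}$. Thus $X=(s,0)+UY$ for an operator $U$ of norm at most $1$. Our problem has become
\[
Y=K_\phi\big((s,0)+UY\big)+J_\phi h,
\]
which has a unique solution by the Neumann series.
\end{proof}

Fix such a $\sigma$. Let $\E$ be the Hilbert space of absolutely continuous functions $h:I\to\C$ that vanish at both ends and for which
\[
\|h\|_\E=\|(2\cos\phi)^\sigma h'\|_{L^2}<\infty.
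\]
Since $\sigma<1/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-holder}
|h(\phi_1)-h(\phi_2)|\le C\|h\|_\E\,|\phi_1-\phi_2|^{1/2-\sigma}.
\end{equation}
In particular, $\|h\|_0=\av{|h|^2/\cos\phi}^{1/2}$ is a continuous norm on $\E$. Call a pair $(z,h)\in\E\times\E$ \emph{admissible} if both $z$ and
\[
v=e^{-2i\phi/3}(\ell(z)+h)
\]
belong to $A(\D)$. The admissible pairs form a real vector space.

\begin{proposition}\label{prop-linear}
There are $z_*\in\E$ and a real-linear operator $T:\E\to\E$, bounded both for $\|\cdot\|_\E$ and for $\|\cdot\|_0$, with the following properties. The pairs $(z_*,0)$ and $(Th,h)$, $h\in\E$, are admissible, and
\[
\im\av{z_*}=1,\qquad \im\av{Th}=0.
\]
\end{proposition}

\begin{proof}
Given $h\in\E$ and $s\in\R$, solve $L_\sigma(p,q)=((2\cos\phi)^\sigma h',s)$. Since $(1+\xi)^{-\sigma}\in H^2$, the functions $z_1=\xi(1+\xi)^{-\sigma}p$ and $v_1=(1+\xi)^{-\sigma}q$ lie in $H^1$. They satisfy
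\[
e^{2i\phi/3}v_1=\ell(z_1)+h',\qquad \av{z_1}=0.
\]
Let $z$ be the primitive of $z_1$ that vanishes at $-\pi/2$. Then $z\in\E$ and $\|z\|_\E=\|p\|_{L^2}$. The function $v=e^{-2i\phi/3}(\ell(z)+h)$ also vanishes at both ends of $I$, and
\[
z'=z_1,\qquad v'+\tfrac{2i}{3}v=v_1.
\]
Integration by parts shows that the negative Fourier coefficients of $z$ and $v$ vanish, as those of $z_1$ and $v_1$ do. So $(z,h)$ is admissible. Taking $s=0$ defines a bounded operator $T_0:h\mapsto z$ on $\E$. Taking $h=0$ and $s=1$ gives an admissible pair $(z_*,0)$. Here $z_*\ne0$, because $p=0$ would force $q=0$.

For any admissible pair $(z,h)$ we have
\[
\frac{Q_\phi(z,\ell(z)+h)}{\cos\phi}=\frac{2\xi v^2-2t^2\xi zv-z^2}{1+\xi}.
\]
This function is integrable by \eqref{eq-holder}. Its mean is $-\av z^2$: replace the denominator by $1+\eta+\xi$, use the mean value property, and let $\eta\downarrow0$. Lemma~\ref{lem-form} now gives
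\begin{equation}\label{eq-weak}
c\|z\|_0^2-C\|h\|_0^2\le-\re\big(\av z^2\big)\le(\im\av z)^2.
\end{equation}
In particular $\im\av{z_*}\neq0$, and we rescale $z_*$ to make this number $1$. Put $Th=T_0h-(\im\av{T_0h})z_*$. Then $T$ is bounded for $\|\cdot\|_\E$, and by \eqref{eq-weak} it is bounded for $\|\cdot\|_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-convex}}\label{S:convex}

Let $D=\{|z|\le r\}$ with $r$ small, and let $K$ be the graph of $f$ over $D$. It suffices to show that $K$ is polynomially convex, since the intersection of $K$ with any closed ball is then polynomially convex too. Let $\mathcal A$ be the uniform closure on $D$ of the polynomials in $z$ and $f$.

Suppose $t>1$. Take $R$ from Lemma~\ref{lem-sector}, abbreviate $R(z,f(z))$ to $R$, and put $G=\zeta R$. The function $G_0$ is homogeneous of degree $d=2$ or $d=4$, and $G=G_0+o(|z|^d)$ by \eqref{eq-root}. So for small $r$ there is $\theta<\pi/3$ such that $G\neq0$ and $|\arg G|\le\theta$ on $D\setminus\{0\}$. Thus $G^3=fR^3$ is an element of $\mathcal A$ with values in the sector $|\arg\lambda|\le3\theta<\pi$.

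For $\eta>0$, the principal branch of $(\lambda+\eta)^{-2/3}$ is holomorphic off $(-\infty,-\eta]$. By Runge's theorem,
\[
\zeta_\eta:=fR^2\,(fR^3+\eta)^{-2/3}=\zeta\,\frac{G^2}{(G^3+\eta)^{2/3}}
\]
belongs to $\mathcal A$. On the sector we have $|\lambda+\eta|\ge c|\lambda|$. Hence $\zeta_\eta\to\zeta$ pointwise and boundedly as $\eta\downarrow0$.

Let $(a,b)\in\widehat K$; then $a\in D$. Take $\mu$ as in Result~\ref{res-measure} and view it as a measure on $D$. It satisfies $\int(z-a)g\,d\mu=0$ for all $g\in\mathcal A$. Choosing $g=\zeta_\eta-\zeta(a)$ and letting $\eta\downarrow0$, we get
\[
\int(z-a)\big(\zeta(z)-\zeta(a)\big)\,d\mu(z)=0.
\]
On the other hand, \eqref{eq-root} gives
\[
\re\big[(z-a)(\zeta(z)-\zeta(a))\big]\ge\big(t-1-\max_D|d\kappa|\big)|z-a|^2,
\]
and the constant is positive for small $r$. So $\mu$ is the point mass at $a$, and $b=\int f\,d\mu=f(a)$. Thus $\widehat K=K$.

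For $S_1$ we have $f=(z+\ba z)^3$, which is real. By Weierstrass's theorem its real cube root $z+\ba z$ lies in $\mathcal A$. Hence $\ba z\in\mathcal A$, and the same argument applies with $g=\ba z-\ba a$. \qed

\section{Proofs of Theorem~\ref{thm-hull} and Corollary~\ref{cor-planes}}\label{S:hull}

For small $z\neq0$ we have $f_{\ba z}=3\zeta^2(t+\kappa_{\ba z})\ne0$. So near the origin $M_t$ contains no nonconstant analytic disc, and it certainly contains no ball. The first assertion of Theorem~\ref{thm-hull} therefore follows from (i) and (ii).

\begin{proof}[Proof of Theorem~\ref{thm-hull}\textup{(i)}]
Put $f_0=\ell^3$ and $f_r(z)=r^{-3}f(rz)$. By \eqref{eq-F}, $f_r\to f_0$ in $\mathcal C^1$ on compact sets as $r\downarrow0$. In this proof a prime denotes $d/d\xi$.

\smallskip
\noindent\emph{Step 1: a disc attached to $S_t$.}
Since $t<\sqrt3/2$, the disc $|\lambda-1|\le t$ lies in the sector $|\arg\lambda|<\pi/3$. Hence $\tau\mapsto(1+t\tau)^3$ maps $\ba\D$ conformally onto a domain bounded by a real-analytic Jordan curve. Let $\psi$ map $\D$ conformally onto the exterior of this curve, with $\psi(0)=\infty$. By reflection, $\psi$ extends conformally across $\partial\D$. It traverses the curve clockwise, so on $\partial\D$
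\[
\psi(\xi^2)=\big(1+t\,\ba\xi^{\,2}e^{-2i\beta(\xi)}\big)^3
\]
for a real-valued, real-analytic function $\beta$. Choose $\gamma$ holomorphic near $\ba\D$ with $\im\gamma=\beta$ on $\partial\D$, and put
\[
z_0=\xi e^{\gamma},\qquad w_0=z_0^3\,\psi(\xi^2).
\]
Both functions are holomorphic near $\ba\D$ and vanish at $0$. On $\partial\D$ we have $w_0=z_0^3(1+t\ba z_0/z_0)^3=f_0(z_0)$.

\smallskip
\noindent\emph{Step 2: the linearized problem.}
Consider the holomorphic matrix
\[
\Psi=\begin{pmatrix}z_0/\xi& iz_0'\\ 3w_0/\xi& iw_0'\end{pmatrix},\qquad \det\Psi=2i\,z_0^4\,\psi'(\xi^2).
\]
As $\psi$ is univalent with a simple pole at $0$, the determinant has no zero on $\ba\D$. On $\partial\D$ the columns of $\xi\Psi$ are tangent to $S_t$ at $(z_0,w_0)$: the first by the homogeneity of $f_0$, and the second because it is tangent to the boundary of the disc.

Let $h$ lie in the Sobolev space $W^{1,2}=W^{1,2}(\partial\D)$, and let $x\in\C^2$. Put $b=\Psi(0)^{-1}x$ and $g=\im\big(\ba\xi\,\Psi^{-1}(0,h)\big)$. Let $\mathcal Sg$ be the Schwarz integral of $g$, which is holomorphic with real part $g$ on $\partial\D$. Define
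\[
(Z,W)=\Psi\cdot\big(b+\ba b\,\xi^2+i\xi\,\mathcal Sg\big).
\]
This map is holomorphic, and on $\partial\D$ the vector $\ba\xi\,\Psi^{-1}(Z,W-h)$ is real. So $(Z,W-h)$ is tangent to $S_t$, and we have
\begin{equation}\label{eq-lin}
W=df_0(z_0)Z+h\ \text{ on }\partial\D,\qquad (Z,W)(0)=x.
\end{equation}
Write $Z=Z_x+T_1h$, separating the contributions of $x$ and $h$. Like $\mathcal S$, the operator $T_1$ is bounded on $W^{1,2}$ and on $L^2$.

\smallskip
\noindent\emph{Step 3: perturbation.}
Put
\[
N(Z)=f_r(z_0+Z)-f_0(z_0)-df_0(z_0)Z.
\]
This is the sum of $(f_r-f_0)(z_0+Z)$ and terms of degree $2$ and $3$ in $Z,\ba Z$. Given $\rho\in(0,1)$, for all sufficiently small $r$ we therefore have, on the ball $\|Z\|_{W^{1,2}}\le\rho$,
\[
\|N(Z)\|_{W^{1,2}}\le C\rho^2,\qquad |N(Z)-N(\widetilde Z)|\le C\rho\,|Z-\widetilde Z|,
\]
with $C$ independent of $\rho$ and $r$. Fix a small $\rho$. For $|x|\le\rho^2$, the map $Z\mapsto Z_x+T_1N(Z)$ preserves this ball and contracts the $L^2$ norm. By Lemma~\ref{lem-fixed} it has a fixed point $Z$. Let $W$ be given by Step 2 with $h=N(Z)$. By \eqref{eq-lin}, the disc $(z_0+Z,w_0+W)$ has centre $x$ and is attached to the graph of $f_r$.

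The map $(z,w)\mapsto(rz,r^3w)$ takes these discs to discs attached to $M_t$, which lie in $B(0;\delta)$ when $r$ is small. Their centres $(rx_1,r^3x_2)$, $|x|\le\rho^2$, fill a neighbourhood of the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hull}\textup{(ii)}]
We use the notation of Section~\ref{S:linear}. Let $\mathcal B$ be the closed ball of radius $\rho$ about $0$ in $\E$. By \eqref{eq-holder}, its elements take values in the disc $|z|\le C\rho$. Let $\omega$ be the maximum of $|d\kappa|$ on this disc, so that $\omega\to0$ as $\rho\to0$. For $z,\tilde z\in\mathcal B$ we have $\kappa(z)\in\E$ and
\[
\|\kappa(z)\|_\E\le\omega\|z\|_\E,\qquad \|\kappa(z)-\kappa(\tilde z)\|_0\le\omega\|z-\tilde z\|_0.
\]
Take $T$ and $z_*$ from Proposition~\ref{prop-linear}, and choose $\rho$ so that $\omega\|T\|\le1/2$ for both norms. For $0<s\le\rho/(2\|z_*\|_\E)$, Lemma~\ref{lem-fixed} gives a unique $z_s\in\mathcal B$ with
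\[
z_s=sz_*+T\kappa(z_s).
\]
The pair $(z_s,\kappa(z_s))$ is admissible. This means that $z_s$ and $v_s=e^{-2i\phi/3}\zeta(z_s)$ lie in $A(\D)$. On the circle, $\xi v_s^3=\zeta(z_s)^3=f(z_s)$. Hence
\[
A_s=(z_s,\ \xi v_s^3)
\]
is an analytic disc attached to $M_t$, and it lies in $B(0;\delta)$ if $\rho$ is small. It sends $\xi=-1$ to the origin, and it is nonconstant because $\im\av{z_s}=s$.

We have $\|z_s-z_{s'}\|_0\le2|s-s'|\,\|z_*\|_0$, and the $z_s$ are equicontinuous by \eqref{eq-holder}. So $A_s$ depends continuously on $s$ in the uniform norm. Finally, $0$ is the only zero of $\xi v_s^3$ in $\D$ whose order is not divisible by $3$. An automorphism of $\D$ carrying $A_s$ to $A_{s'}$ must therefore fix $0$, which forces $s=s'$. Thus the discs are distinct, even up to reparametrization.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-planes}]
Let $\Phi(z,u)=(z,u^3)$, so that $\Pi_t=\Phi^{-1}(S_t)$. We use the standard fact that the hull of $\Phi^{-1}(K)$ is $\Phi^{-1}(\widehat K)$ for compact $K$. One inclusion is clear. For the other, let $P$ be a polynomial with $|P|\le1$ on $\Phi^{-1}(K)$. The elementary symmetric functions of the three numbers $P(z,e^{2\pi ij/3}u)^n$ are polynomials in $(z,u^3)$. They are bounded by $3$ on $K$, hence on $\widehat K$. So $|P|^n\le4$ on $\Phi^{-1}(\widehat K)$ for every $n$, and $|P|\le1$ there.

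Convexity for $t\ge1$, its failure for $t<1$, and statement (i) now follow from Theorems~\ref{thm-convex} and~\ref{thm-hull}. For (ii), take the discs $\xi\mapsto(z_s(\xi^3),\xi v_s(\xi^3))$ constructed with $F=0$. They are attached to $\Pi_t$ and send $\xi=-1$ to the origin.
\end{proof}

\section{Questions}\label{S:questions}

The argument of Section~\ref{S:convex} applies to $w=\ell(z)^k+o(|z|^k)$, $t>1$, once an analogue of Lemma~\ref{lem-sector} is available. The convexity part of the conjecture in \cite{GKM} would thus follow from a positive answer to the next question.

\begin{question}
Let $k\ge4$ and $t>1$. Is there a polynomial $R(z,w)$, homogeneous for the weights $(1,k)$, such that $\ell(z)R(z,\ell(z)^k)$ lies in the open sector $|\arg\lambda|<\pi/k$ for all $z\ne0$?
\end{question}

Our methods leave open the questions of \cite{Gorai} on the parabolic surface $M_1$ with $F\ne0$, and on interior points of the hull when $\sqrt3/2\le t<1$. The second suggests the following.

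\begin{question}
For $\sqrt3/2<t<1$, is the local hull of $M_t$ near the origin the union of $M_t$ and the discs $A_s$, with $s$ allowed to take both signs?
\end{question}

\end{document}
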